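\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\link}{link}
\newcommand{\fine}{\mathcal{C}^\dagger}
\newcommand{\onefine}{\mathcal{C}^\dagger_1}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pit}[1]{\medskip\noindent\textit{#1.}}

\title{Automorphisms of the fine 1-curve graph: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Booth, Minahan, and Shapiro proved that every automorphism of the fine 1-curve graph of a closed orientable surface of positive genus is induced by a unique homeomorphism. We give a short, self-contained proof. It treats all genera at once and uses no theorem about the automorphisms of any other graph of curves.
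\end{abstract}

\section{Introduction}

Throughout, $S=S_g$ is a closed, connected, orientable surface of genus $g\geq 1$, and a \textit{curve} is a subset of $S$ homeomorphic to a circle. The \textit{fine 1-curve graph} $\onefine(S)$ has a vertex for each essential curve, and two curves are adjacent when they have at most one point in common. A homeomorphism of $S$ permutes the essential curves and respects adjacency. We give a new proof of the following theorem of Booth--Minahan--Shapiro \cite{BMS}.

\begin{theorem}\label{main}
For every $g\geq 1$, the natural homomorphism
\[
\Phi:\Homeo(S_g)\to\Aut\onefine(S_g)
\]
is an isomorphism.
\end{theorem}

\p{Other graphs of curves} The model for such statements is Ivanov's theorem that automorphisms of the curve graph come from mapping classes \cite{Ivanov}. Bowden--Hensel--Webb \cite{BHW} replaced isotopy classes by actual curves to obtain the \textit{fine curve graph} $\fine(S)$, whose edges record disjointness. Long--Margalit--Pham--Verberne--Yao \cite{LMPVY} showed that $\Aut\fine(S_g)\cong\Homeo(S_g)$ when $g\geq 2$. Le~Roux--Wolff \cite{LW} reached the same conclusion, on a class of surfaces that includes the torus, for the graph of nonseparating curves in which adjacent curves are disjoint or cross once.

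\p{The original proof} The proof in \cite{BMS} is a reduction to \cite{LMPVY} when $g\geq 2$, and a different reduction to \cite{LW} when $g=1$. It sorts the edges of $\onefine(S)$ into disjoint, crossing, and touching pairs. For $g\geq2$ this involves recognizing homotopic curves, annuli, and certain quotients of links. Our proof needs neither of the two earlier theorems, does not recognize homotopy classes, and never has to tell a crossing pair from a touching pair. Three elementary lemmas and a short continuity argument replace both the reductions and the theorems to which they reduce.

\p{Sketch of the proof of Theorem~\ref{main}} We ask one question about a clique of at most three curves: is its link covered by the links of two other vertices? The answer is yes exactly when one of the curves separates or the clique is a \textit{necklace}, that is, three nonseparating curves meeting pairwise in three different points. It follows that an automorphism $\varphi$ preserves nonseparating curves, their disjointness, and triples of them that are pairwise adjacent and share a point. A surgery argument then shows that the images under $\varphi$ of all \textit{polygonal} nonseparating curves through a point $p$ share a point $f(p)$. Finally, we check that $f$ is a homeomorphism inducing $\varphi$.

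\pit{Sources of the ideas} The closest earlier work is that of Le~Roux--Wolff. For crossing curves, they introduced necklaces, detected them by covering a link with at most eight other links, and used them to recognize disjoint pairs and triples with a common point \cite[Section~2]{LW}. Their detection of necklaces was adapted to the fine 1-curve graph of the torus in \cite[Section~5]{BMS}. We let the curves of a necklace touch, and we replace the case analyses of both papers by one homological argument (Lemma~\ref{transversal}). Encoding a point by a pair of curves, and comparing pairs through triples, is also an idea of Le~Roux--Wolff. They observe that such comparisons do not connect all pairs at a given point, because curves can spiral around one another. We avoid this difficulty by building $f$ from polygonal curves alone. The surgery in Lemma~\ref{connected} is the classical one for arcs \cite{Hatcher,HPW}, with homology used to keep curves nonseparating as in \cite{Rasmussen}. Our treatment of a separating curve is a variant of the join argument in \cite{LMPVY,BMS}.

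\p{Paper outline} Section~\ref{sec:necklaces} extracts the information we need from the graph. Section~\ref{sec:points} constructs the map $f$, and Section~\ref{sec:main} deduces Theorem~\ref{main}.

\section{Separating curves and necklaces}\label{sec:necklaces}

This section is devoted to the following proposition.

\begin{proposition}\label{preserved}
Let $\varphi\in\Aut\onefine(S)$.
\begin{enumerate}[label=(\arabic*)]
\item A vertex $a$ is nonseparating if and only if $\varphi(a)$ is.
\item Two nonseparating curves are disjoint if and only if their images under $\varphi$ are.
\item If three pairwise adjacent nonseparating curves have a common point, then so do their images under $\varphi$.
\end{enumerate}
\end{proposition}

\p{Preliminary topological facts} Apart from invariance of domain, the paper relies only on the following standard facts; see \cite{Moise}, \cite[Chapters~1 and~6]{FM}, and \cite[Section~2.1]{LW}.
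\begin{enumerate}[label=(T\arabic*)]
\item\label{tame} Every finite graph embedded in $S$ is a subcomplex of some triangulation of $S$. In particular, every curve is the core of an annulus.
\item\label{homology} A curve is nonseparating if and only if it is nonzero in $H_1(S;\Z)\cong\Z^{2g}$, if and only if it is nonzero in $H_1(S;\Z/2)$, if and only if some curve meets it in a single point and crosses it there. Each complementary component of an essential curve contains a nonseparating curve.
\item\label{transitive} If $U\subset S$ is open and connected, the homeomorphisms of $S$ supported in $U$ act transitively on $k$-tuples of distinct points of $U$, for every $k$. The same holds for piecewise linear homeomorphisms.
\end{enumerate}

\p{Split cliques and cacti} A \textit{clique} is a set $F$ of pairwise adjacent vertices, and $\link(F)$ is the set of vertices adjacent to every member of $F$. We call $F$ \textit{split} if there are vertices $e,e'\notin F$ with
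\[
\link(F)\subset\link(e)\cup\link(e').
\]
This property is invariant under automorphisms of $\onefine(S)$.

A \textit{necklace} is a clique of three nonseparating curves $a,b,c$ such that $a\cap b$, $b\cap c$, and $c\cap a$ are three distinct points. At each of these points the curves may either cross or touch. Any other clique of one, two, or three nonseparating curves is a \textit{cactus}. Each component of the union of a cactus is a circle, a wedge of circles, or a chain of three circles (Figure~\ref{fig:cliques}). Hence \textit{the only curves contained in the union of a cactus are its members}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw (-1,0) circle (1);
\draw (1,0) circle (1);
\draw (0,1.732) circle (1);
\draw[line width=2pt] (0,0) arc (0:60:1);
\draw[line width=2pt] (0,0) arc (180:120:1);
\draw[line width=2pt] (-0.5,0.866) arc (240:300:1);
\node at (-2.4,0) {$a$};
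\node at (2.4,0) {$b$};
\node at (1.3,2.3) {$c$};
\begin{scope}[shift={(7,0.6)}]
\foreach \r in {0,120,240}
  \draw[rotate=\r] (0,0) .. controls (2,2.4) and (-2,2.4) .. (0,0);
\end{scope}
\begin{scope}[shift={(14,0.8)}]
\draw (-2,0) circle (1);
\draw (0,0) circle (1);
\draw (2,0) circle (1);
\end{scope}
\end{tikzpicture}
\caption{A necklace and two cacti, drawn as abstract graphs. The thick arcs of the necklace form a triangle, and its thin arcs form the opposite triangle.}\label{fig:cliques}
\end{figure}

We first show that a curve in the link of a cactus can be routed through any finite subset of the complement.

\begin{lemma}\label{transversal}
Let $F$ be a cactus with union $X$, and let $Z\subset S\setminus X$ be finite. For each $a\in F$, let $x_a$ be a point of $a$ lying on no other member of $F$. Then there is a nonseparating curve $d$ with $Z\subset d$ and $d\cap X=\{x_a: a\in F\}$.
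\end{lemma}

\begin{proof}
Call the components of $S\setminus X$ \textit{regions}. Let $G$ be the multigraph with a vertex for each region and one edge for each $a\in F$, joining the regions on the two sides of $a$ at $x_a$. We claim that some cycle of $G$ visits every vertex exactly once.

If there is only one region, any edge is such a cycle. Otherwise, triangulate $S$ with $X$ as a subcomplex, and let $R$ be a region. The mod 2 boundary of $\overline R$ consists of the edges of $X$ that have $R$ on exactly one side, and it is nonzero because $\overline R\neq S$. As a mod 2 cycle in $X$, it is a sum of curves in $X$, and so a sum of distinct members of $F$. As it is null-homologous, there are at least two summands. Thus every vertex of $G$ lies on at least two edges that are not loops. Since $G$ has at most three edges, either it has two vertices, joined by at least two edges, or it is a 3-cycle. This proves the claim.

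Form a curve $d$ by crossing $a$ at $x_a$ for each edge $a$ of the cycle, and joining consecutive crossings by an arc in the region between them. Each region is used once, so $d$ is simple. It is nonseparating by \ref{homology}. For each $a\in F$ not used by the cycle, run an arc from $x_a$ through a neighboring region until it first hits $d$, and push a thin finger of $d$ along this arc until it touches $a$ at $x_a$. Now $d\cap X$ is as required. Since $d$ has an arc in every region, \ref{transitive} gives a homeomorphism supported in $S\setminus X$ that moves $d$ to a curve containing $Z$.
\end{proof}

\begin{lemma}\label{split}
A clique $F$ of one, two, or three vertices is split if and only if it contains a separating curve or is a necklace.
\end{lemma}

\begin{proof}
There are three possibilities for $F$.

\pit{Suppose $F$ contains a separating curve $a$} Choose parallel copies $e,e'\notin F$ of $a$, one in each component of $S\setminus a$. If $d\in\link(F)$, then $d\setminus a$ is connected, so $d$ misses $e$ or $e'$. Hence $F$ is split.

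\pit{Suppose $F=\{a,b,c\}$ is a necklace} The intersection points cut each of $a,b,c$ into two arcs. Choosing one arc from each gives a curve $e\notin F$, which we call a \textit{triangle}. The remaining three arcs form the \textit{opposite} triangle $e'$. Every point of $S$ lies on as many of $e,e'$ as of $a,b,c$. So for $d\in\link(F)$ we have
\[
|d\cap e|+|d\cap e'|=|d\cap a|+|d\cap b|+|d\cap c|\leq 3,
\]
and $d$ meets one of $e,e'$ at most once. Thus $F$ is split provided that some two opposite triangles are both essential.

We find two that are nonzero in $H_1(S;\Z)$. Orient every triangle so that it runs along $a,b,c$ in this cyclic order. We may assume that some triangle $t$ is null-homologous. For suitable orientations of $a,b,c$, the three triangles that differ from $t$ in exactly one arc have the nonzero classes $[a]$, $[b]$, $[c]$. Their opposites have classes $[b]+[c]$, $[a]+[c]$, $[a]+[b]$. These cannot all vanish, since that would give $2[a]=0$.

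\pit{Suppose $F$ is a cactus} Let $X$ be its union, and let $e,e'\notin F$ be vertices. Neither is contained in $X$, so each has an arc outside $X$. Let $Z$ consist of two points of $e\setminus X$ and two points of $e'\setminus X$. The curve $d$ of Lemma~\ref{transversal} lies in $\link(F)$ and is adjacent to neither $e$ nor $e'$. Hence $F$ is not split.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{preserved}]
By Lemma~\ref{split}, a vertex $a$ is separating exactly when $\{a\}$ is split, which gives (1). By the same lemma, the necklaces are the split cliques of three nonseparating curves, so $\varphi$ and $\varphi^{-1}$ preserve them.

Two adjacent nonseparating curves $a,b$ intersect if and only if they belong to a common necklace: when they intersect, Lemma~\ref{transversal} with $F=\{a,b\}$ supplies the third curve. This gives (2).

In (3), the three images intersect pairwise by (2), and they do not form a necklace. So two of their three intersection points coincide, and this point lies on all three images.
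\end{proof}

\section{Curves through a point}\label{sec:points}

We now turn an automorphism into a map of the surface. Fix a triangulation of $S$, and call a curve or graph in $S$ \textit{polygonal} if it is a finite union of straight segments in the simplices. For $p\in S$, let $\PP_p$ be the subgraph of $\onefine(S)$ induced by the polygonal nonseparating curves through $p$. Two such curves are adjacent exactly when they meet only at $p$.

\begin{proposition}\label{pointmap}
For each $\varphi\in\Aut\onefine(S)$, there is a map $f:S\to S$ such that $f(p)\in\varphi(a)$ for all $p\in S$ and all $a\in\PP_p$.
\end{proposition}

We will use two ways of producing polygonal curves.

\p{Curves through two points} The first is the following observation.
\begin{enumerate}[label=(T\arabic*),start=4]
\item\label{twopoints} If a connected open set $U$ contains a nonseparating curve, then any two points of $U$ lie on a polygonal nonseparating curve in $U$.
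\end{enumerate}
Indeed, the given curve is homotopic to a polygonal loop in $U$. Mod 2, this loop is a sum of polygonal curves in $U$, one of which must be nonseparating. Now apply \ref{transitive}. In particular, $\PP_p$ is nonempty.

\p{Push-offs} Let $e\in\PP_p$ lie in a polygonal graph $Y$, and choose a side of $e$. A \textit{push-off} of $e$ is a polygonal curve $e'$ that leaves $p$, runs once alongside $e$ in a thin collar on that side, and returns to $p$. It is homotopic to $e$, so it is a neighbor of $e$ in $\PP_p$. Away from $p$, it crosses $Y$ once for each half-edge of $Y$ that leaves $e\setminus\{p\}$ on the chosen side, and it meets $Y$ nowhere else.

\begin{lemma}\label{connected}
The graph $\PP_p$ is connected. For each $a\in\PP_p$, so is the subgraph of $\PP_p$ induced by the neighbors of $a$.
\end{lemma}

\begin{proof}
To prove both statements at once, let $a$ be either the set $\{p\}$ or a vertex of $\PP_p$, and call $b\in\PP_p$ \textit{admissible} if $a\cap b=\{p\}$. We must join any two admissible curves $b,c$ by a path of admissible curves. We take push-offs with respect to $Y=a\cup b\cup c$. Since $a$ meets $b\cup c$ only at $p$, a push-off of any vertex of $\PP_p$ contained in $b\cup c$ is admissible.

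After replacing $b$ by a push-off, we may assume that $b$ meets $c\setminus\{p\}$ in a finite number $n$ of points, all of them crossings. If $n=0$, then $b$ and $c$ are adjacent. Otherwise, follow $c$ from $p$ until it next meets $b$, at a point $x\neq p$, and call this arc $\gamma$. The points $p$ and $x$ cut $b$ into arcs $\beta_1$ and $\beta_2$. The curves $\gamma\cup\beta_1$ and $\gamma\cup\beta_2$ add up to $b$ mod 2, so one of them, say $e=\gamma\cup\beta_1$, is nonseparating.

Because $b$ and $c$ cross at $x$, the arc $\beta_2$ and the continuation of $c$ beyond $\gamma$ leave $e$ at $x$ on the same side. Let $b'$ be a push-off of $e$ to the other side (Figure~\ref{fig:surgery}). Then $b'$ is admissible and meets $b$ only at $p$. It meets $c\setminus\{p\}$ in one crossing for each point of $c$ in the interior of $\beta_1$, and there are fewer than $n$ such points. The lemma follows by induction on $n$.
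\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0)--(8,0);
\draw (4.5,2.2)--(4.5,-0.8);
\foreach \s in {1.2,2.8,7} \draw (\s,0.9)--(\s,-0.8);
\draw[thick,dashed] (4.5,2.2)--(4.15,1.7)--(4.15,0.35)--(0.5,0.35)--(0,0);
\fill (0,0) circle (2pt) node[left] {$p$};
\fill (8,0) circle (2pt) node[right] {$p$};
\fill (4.5,2.2) circle (2pt) node[above] {$p$};
\fill (4.5,0) circle (2pt) node[above right] {$x$};
\node at (2,-0.35) {$\beta_1$};
\node at (5.9,-0.35) {$\beta_2$};
\node at (4.8,1.3) {$\gamma$};
\node at (3.8,1.2) {$b'$};
\end{tikzpicture}
\caption{The surgery in Lemma~\ref{connected}. The curve $b$ is horizontal, the vertical segments belong to $c$, and the three points marked $p$ are identified.}\label{fig:surgery}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{pointmap}]
Fix $p\in S$. For adjacent $a,b\in\PP_p$, Proposition~\ref{preserved}(2) shows that $\varphi(a)\cap\varphi(b)$ is a single point $q(a,b)$. If $a,b,c\in\PP_p$ are pairwise adjacent, then $q(a,b)=q(a,c)$ by Proposition~\ref{preserved}(3). The neighbors of $a$ in $\PP_p$ include its push-offs, and they span a connected graph by Lemma~\ref{connected}. So $q(a,b)$ is a point $q(a)\in\varphi(a)$ that does not depend on $b$. For adjacent $a$ and $b$ we have $q(a)=q(a,b)=q(b)$. Since $\PP_p$ is connected, $q(a)$ does not depend on $a$ either, and we define $f(p)$ to be this point.
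\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $p\in S$ is the intersection of two nonseparating curves, namely a vertex of $\PP_p$ and a push-off of it. A homeomorphism that preserves every vertex therefore fixes every point, and $\Phi$ is injective.

For surjectivity, let $\varphi\in\Aut\onefine(S)$ and let $f$ be given by Proposition~\ref{pointmap}. Thus $f(c)\subset\varphi(c)$ for every polygonal nonseparating curve $c$.

\pit{Step 1: $f$ is injective} Let $p\neq x$. Applying \ref{twopoints} to $S\setminus\{x\}$ gives $a\in\PP_p$ missing $x$, and applying it to $S\setminus a$ gives $b\in\PP_x$ missing $a$. By Proposition~\ref{preserved}(2), the curves $\varphi(a)$ and $\varphi(b)$ are disjoint, so $f(p)\neq f(x)$.

\pit{Step 2: $f$ is continuous} Fix $p\in S$, and let $A\cong S^1\times[-1,1]$ be an annulus whose core $S^1\times\{0\}$ is nonseparating and contains $f(p)$. We claim that $f^{-1}(A)$ is a neighborhood of $p$.

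By Proposition~\ref{preserved}, the curves $a_t=\varphi^{-1}(S^1\times\{t\})$ are nonseparating and pairwise disjoint. At most one of them contains $p$, so we can choose $t\in(0,1)$ with $p\notin a_t\cup a_{-t}$. Let $U$ be the component of $S\setminus(a_t\cup a_{-t})$ containing $p$. It contains a parallel copy of $a_t$ or $a_{-t}$. Hence, for any $x\in U$, \ref{twopoints} gives a polygonal nonseparating curve $c\subset U$ through $p$ and $x$. The curve $\varphi(c)$ contains $f(p)$ and, by Proposition~\ref{preserved}(2), misses $S^1\times\{\pm t\}$. So it lies in $A$. It also contains $f(x)$. Therefore $f(U)\subset A$, as claimed.

Now take two nonseparating curves meeting only at $f(p)$. Given a neighborhood $V$ of $f(p)$, sufficiently thin annuli $A,A'$ around these curves satisfy $A\cap A'\subset V$. By the claim, $f^{-1}(V)$ is a neighborhood of $p$.

\pit{Step 3: $f$ is a homeomorphism inducing $\varphi$} The set $f(S)$ is open by invariance of domain and closed by compactness. So $f$ is a continuous bijection of $S$, and hence a homeomorphism. No curve properly contains another, so $f(c)=\varphi(c)$ for every polygonal nonseparating curve $c$.

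Let $v$ be any vertex, and let $w=f^{-1}(\varphi(v))$. If $w\neq v$, then $w$ has an arc in some component $U$ of $S\setminus v$. By \ref{homology} and \ref{twopoints}, some polygonal nonseparating curve $c\subset U$ passes through two points of $w$. Then $c$ is adjacent to $v$, whereas $\varphi(c)=f(c)$ meets $\varphi(v)=f(w)$ at least twice. This is a contradiction. Hence $\varphi(v)=f(v)$ for every vertex $v$; that is, $\varphi=\Phi(f)$.
\end{proof}

\end{document}
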